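\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{question}{Question}

\newcommand{\CBbb}{\mathbb C}
\newcommand{\IBbb}{\mathbb I}
\newcommand{\PBbb}{\mathbb P}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Xcal}{\mathcal X}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{The analytic torsion of a projective hypersurface and its behavior along the discriminant}
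\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson and Freixas i Montplet, following a suggestion of Yoshikawa, asked whether the analytic torsion $\tau(\Ocal_X)^{(-1)^n}$ extends continuously to the space of all hypersurfaces of degree $d$ in $\PBbb^{n+1}$. We show that the answer is negative in every dimension $n\geq 2$. Continuity fails for all degrees below an explicit integer $d_n\sim 0.3137\,n^2$, and the function is unbounded for quintic threefolds.

The proof rests on a formula for the torsion in terms of the discriminant, the periods and $n+1$ Dirichlet energies of the Gauss map, with an error which is bounded on the whole parameter space. We deduce that $d_n$ is the exact threshold for all degenerations which admit a semi-log canonical model. We also prove continuity at all semi-log canonical hypersurfaces when $d\geq d_n$ and, using the recent proof of Durfee's inequality, at all hypersurfaces with isolated singularities in any degree.
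\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} In 2024, Eriksson and Freixas i Montplet attached to an $n$-dimensional isolated hypersurface singularity a spectral genus $\widetilde{p}_g$, and conjectured that it is smaller than $\mu/(n+2)!$, where $\mu$ is the Milnor number \cite{EF1}. Their motivation came from the holomorphic analytic torsion $\tau$. Put
\begin{displaymath}
    \Tcal(X)=\tau(X,\Ocal_X)^{(-1)^n}.
\end{displaymath}
For a projective degeneration with smooth total space and isolated singularities in the central fiber, they proved in \cite[Corollary 3.2]{EF1} that
\begin{equation}\label{eq:EF}
    \log\Tcal(X_t)=\left(\frac{\mu}{(n+2)!}-\widetilde{p}_g\right)\log|t|^2+O(\log\log|t|^{-1}).
\end{equation}
Their inequality therefore says that $\Tcal(X_t)$ tends to zero. In \cite[\S 1.4]{EF1}, following a suggestion of Yoshikawa, they proposed a global explanation for it. Give each smooth hypersurface of $\PBbb^{n+1}$ the restriction of the Fubini--Study metric.

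\begin{question}
Does $\Tcal$ extend to a continuous function on the space of all hypersurfaces of degree $d$ in $\PBbb^{n+1}$?
\end{question}

An extension would vanish at nodal hypersurfaces by \eqref{eq:EF}, and hence on the whole discriminant.

The inequality $\widetilde{p}_g<\mu/(n+2)!$ is now known. Liu, Yau and Zhang deduce it from their proof of a refinement of Durfee's inequality \cite[Theorem 1 and Corollary 3]{LYZ}; see \cite[\S 1.2]{LYZ} for related work of Du and others. This leaves the question open. A one-parameter family of projective hypersurfaces has a singular total space as soon as the central fiber has non-isolated singularities, so that neither \eqref{eq:EF} nor Yoshikawa's formulas for smooth total spaces \cite{Y98, Y07} apply to it.

\subsection{} Our first result answers the question in the negative. For $d\geq 2$, define
\begin{displaymath}
    \kappa(n,d)=\frac{2}{(n+2)!}\left((d-1)^{n+1}-\frac{n(n+2)}{4}(d-1)^n-(d-1)(d-2)\cdots(d-n-1)\right).
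\end{displaymath}
There is an integer $d_n\geq 2$ such that $\kappa(n,d)>0$ exactly when $d\geq d_n$ (cf. Lemma \ref{lemma:threshold}). The first values are
\begin{displaymath}
    d_1=2,\quad d_2=4,\quad d_3=6,\quad d_4=9,\quad d_5=12,\quad d_6=16,
\end{displaymath}
and $d_n/n^2$ converges to $0.3137\ldots$

\begin{theoremA}
Let $X_t$ be the hypersurface
\begin{displaymath}
    x_0^d+\cdots+x_{n-1}^d+t\,(x_n^d+x_{n+1}^d)=0.
\end{displaymath}
Then $\log\Tcal(X_t)=\kappa(n,d)\log|t|^2+O(1)$ as $t\to 0$. Consequently, if $2\leq d<d_n$, then $\Tcal$ has no continuous extension to the space of hypersurfaces of degree $d$ in $\PBbb^{n+1}$.
\end{theoremA}

This covers all Fano degrees in dimension $n\geq 2$, the Calabi--Yau degree in dimension $n\geq 3$, and a growing range of degrees of general type in dimension $n\geq 4$. For quintic threefolds, $\Tcal(X_t)$ grows like $|t|^{-4/15}$. The singularities of the limit $X_0$ can be mild: they are canonical when $d<n$.

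\subsection{} Theorem A follows from a description of $\Tcal$ on the entire parameter space. Let $X$ be a smooth hypersurface with equation $f$. We denote by $P(f)$ the determinant of the $L^2$ Gram matrix of the standard residue basis of $H^0(X,K_X)$, and by $g$ the dimension of this space. The number
\begin{displaymath}
    \Hcal(X)=|\Disc(f)|^{2g/\deg\Disc}\,P(f)
\end{displaymath}
depends only on the projective equivalence class of $X$. The position of $X$ in $\PBbb^{n+1}$ is measured by $n+1$ Dirichlet energies $D_j(X)\geq 0$ of the function $\log\|\nabla f\|^2$, defined in \eqref{eq:Dj}. Their sum tends to infinity precisely when $X$ approaches the discriminant.

\begin{theoremB}
Let $n\geq 1$ and $d\geq 2$. For the rational numbers $\kappa_1,\ldots,\kappa_{n+1}$ defined in \eqref{eq:kappa}, we have
\begin{displaymath}
    \log\Tcal(X)=\log\Hcal(X)-\sum_{j=1}^{n+1}\kappa_jD_j(X)+O(1),
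\end{displaymath}
uniformly over all smooth hypersurfaces of degree $d$. Moreover $\kappa_n=\kappa(n,d)$, and all the $\kappa_j$ are positive if and only if $d\geq d_n$.
\end{theoremB}

The last coefficient $\kappa_{n+1}$ is the quantity $\mu/(n+2)!-\widetilde{p}_g$ for a homogeneous isolated singularity of degree $d$, and it is always positive \cite[\S 4]{EF1}. The other coefficients are its analogues for cones with a vertex of positive dimension. The theorem shows that the decisive case is that of a line.

\subsection{} In the positive direction, we obtain the following.

\begin{theoremC}
Let $n\geq 2$, and let $X_0$ be a singular hypersurface of degree $d$.
\begin{enumerate}
    \item Suppose that $d\geq d_n$. Then $\Tcal(X)\to 0$ as $X\to X_0$ within the $\mathrm{PGL}_{n+2}$-orbit of any smooth hypersurface. The same holds along any one-parameter degeneration to $X_0$ which, after a linear change of coordinates depending meromorphically on the parameter, has a semi-log canonical limit.
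    \item Suppose that $d\geq d_n$, and that $X_0$ is semi-log canonical away from its isolated singular points. Then $\Tcal(X)\to 0$ as $X\to X_0$ in any manner.
    \item If all the singularities of $X_0$ are isolated, then the conclusion of (2) holds for every $d$.
\end{enumerate}
\end{theoremC}

The family in Theorem A stays in the orbit of the Fermat hypersurface, so the bound in (1) is optimal in every dimension. We use \cite{LYZ} only to treat the isolated points in (2) and (3) which are not semi-log canonical.

We do not prove continuity at every singular hypersurface when $d\geq d_n$. Theorem B reduces this remaining problem to a bound for $\Hcal$, in which no metric on $X$ appears. It is discussed in Section \ref{sec:relation}.

\subsection{} The use of the Gauss map to compute Quillen metrics is due to Yoshikawa \cite{Y99, Y07}, and his formula for theta divisors in \cite{Y99} is the closest predecessor of Theorem B. In that setting the ambient space is flat. Here the energies $D_j$ come from the Todd class of projective space, and they are responsible for the change of sign. Expressions of energy functionals through $\log\|\nabla f\|$, and through norms of resultants, are familiar from the work of Tian \cite{Tian} and Paul \cite{Paul} on the Mabuchi energy, and from height theory \cite{BoGS}. For recent work on the torsion of other bundles in degenerating families, see \cite{EF2, Y26}.

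\section{Invariants of smooth hypersurfaces}

In this section, we define the terms of Theorem B and compare the energies with norms of resultants. We also prove an integrability statement for the graph of the Gauss map.

\subsection{} We fix $n\geq 1$ and $d\geq 2$, and we write
\begin{displaymath}
    N=n+2,\qquad z=d-1,\qquad g=\binom{z}{n+1},\qquad \PBbb=\PBbb^{n+1}.
\end{displaymath}
Let $V$ be the space of forms of degree $d$ in $x_0,\ldots,x_{n+1}$, and let $V^{\circ}$ be the open set of forms $f$ defining a smooth hypersurface $X_f$. Its complement is the zero set of
\begin{displaymath}
    \Disc(f)=\Res(\partial_0f,\ldots,\partial_{n+1}f),
\end{displaymath}
an irreducible polynomial of degree $Nz^{n+1}$. We refer to \cite[Chapter 13]{GKZ} for resultants. We put $\|\Disc\|(X_f)=|\Disc(f)|/\|f\|^{Nz^{n+1}}$, for a fixed norm on $V$. Unless a one-parameter family has been specified, $O(1)$ denotes a function which is bounded on all of $V^{\circ}$.

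\subsection{} Let $\Omega=\sum(-1)^ix_i\,dx_0\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_{n+1}$. The residues $\theta_{\alpha}$ of the forms $x^{\alpha}\Omega/f$, for $|\alpha|=d-N$, form a basis of $H^0(X_f,K_{X_f})$, with $g$ elements. We set
\begin{displaymath}
    P(f)=\det\left(i^{n^2}\int_{X_f}\theta_{\alpha}\wedge\overline{\theta}_{\beta}\right)_{\alpha,\beta},\qquad \Hcal(X_f)=|\Disc(f)|^{2g/(Nz^{n+1})}P(f),
\end{displaymath}
with $P=1$ if $g=0$. Since $P(cf)=|c|^{-2g}P(f)$, the function $\Hcal$ is invariant under scaling. The group $\mathrm{SL}_N$ preserves $\Omega$ and $\Disc$, and acts with determinant one on the forms of degree $d-N$. Hence $\Hcal$ is invariant under $\mathrm{PGL}_N$.

\subsection{} We write $dd^c=\frac{i}{2\pi}\partial\overline{\partial}$, and denote by $\omega$ and $\check{\omega}$ the Fubini--Study forms of $\PBbb$ and of the dual space $\check{\PBbb}$. For $f\in V^{\circ}$, the gradient defines a finite morphism $\gamma_f\colon\PBbb\to\check{\PBbb}$. Put
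\begin{displaymath}
    \varphi=\log\frac{\|\nabla f(x)\|^2}{\|x\|^{2z}},\qquad \eta=\gamma_f^{\ast}\check{\omega}=z\omega+dd^c\varphi.
\end{displaymath}
The form $\eta$ is semi-positive. For $1\leq j\leq n+1$, we define
\begin{equation}\label{eq:Dj}
    D_j(X_f)=z^{-j}\int_{\PBbb}\frac{i}{2\pi}\partial\varphi\wedge\overline{\partial}\varphi\wedge\eta^{j-1}\wedge\omega^{n+1-j}\geq 0.
\end{equation}
We also need the auxiliary functions
\begin{displaymath}
    I_k(f)=z^{-k}\int_{\PBbb}\varphi\,\eta^k\wedge\omega^{n+1-k}\quad(0\leq k\leq n+1),\qquad E_k(f)=z^{k-1}\sum_{i<k}I_i(f)\quad(0\leq k\leq N).
\end{displaymath}
Stokes' formula gives $D_j=I_{j-1}-I_j$, and therefore
\begin{equation}\label{eq:Ek}
    z^{1-k}E_k=kI_0-\sum_{j<k}(k-j)D_j.
\end{equation}

\subsection{} For vectors $v_1,\ldots,v_k\in\CBbb^N$ and linear forms $\ell_1,\ldots,\ell_{N-k}$, consider
\begin{displaymath}
    R_k(f)=\Res(\partial_{v_1}f,\ldots,\partial_{v_k}f,\ell_1,\ldots,\ell_{N-k}).
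\end{displaymath}
We regard $R_k(f)$ as a multihomogeneous polynomial in the $v_i$ and $\ell_i$, whose coefficients are polynomials in $f$. For $f\neq 0$, Bertini's theorem shows that $R_k(f)$ is non-zero if and only if a general linear space of codimension $N-k$ misses the singular locus of $X_f$.

For a non-zero multihomogeneous polynomial $R$, let $m(R)$ be the mean of $\log|R|^2$ over the product of the unit spheres. We will use the standard fact that, in a fixed multidegree,
\begin{equation}\label{eq:Mahler}
    m(R)-\log\|R\|^2\quad\text{is bounded},
\end{equation}
where $\|R\|$ is any norm of the vector of coefficients, cf. \cite[\S 1.4]{BoGS}.

\begin{lemma}\label{lemma:resultants}
For $0\leq k\leq N$, we have $E_k(f)=\log\|R_k(f)\|^2+O(1)$. In particular,
\begin{displaymath}
    I_0(f)=\log\|f\|^2+O(1),\qquad E_N(f)=\log|\Disc(f)|^2+O(1).
\end{displaymath}
\end{lemma}
\begin{proof}
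Let $0\leq k\leq n+1$. For general $v_1,\ldots,v_k$ and $\ell_1,\ldots,\ell_{n+1-k}$, the equations $\partial_{v_i}f=0$ and $\ell_i=0$ define a finite set $Z\subset\PBbb$ of $z^k$ points. Add either a vector $v$ or a linear form $\ell$ to these data. The Poisson product formula gives
\begin{equation}\label{eq:Poisson}
    \frac{R_{k+1}(f)}{R_k(f)^z}=\pm\prod_{p\in Z}\frac{\partial_vf(p)}{\ell(p)^z}.
\end{equation}
Take $\log|\cdot|^2$ and average over $v$ and $\ell$. Up to a constant, the right side becomes $\sum_{p\in Z}\varphi(p)$. By Crofton's formula, the average of this sum over the remaining variables is $z^kI_k$. Hence
\begin{displaymath}
    m(R_{k+1})-z\,m(R_k)=z^kI_k+\text{constant}.
\end{displaymath}
We also have $E_{k+1}-zE_k=z^kI_k$, while $E_0=0$ and $R_0$ is independent of $f$. Thus $E_k-m(R_k)$ is constant, and \eqref{eq:Mahler} gives the first claim.

For the last assertions, $I_0=E_1$, the map $f\mapsto R_1(f)$ is linear and injective, and $R_N(f)$ is the product of $\Disc(f)$ and a power of $\det(v_1,\ldots,v_N)$.
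\end{proof}

Taking $k=N$ in \eqref{eq:Ek}, we deduce
\begin{equation}\label{eq:sumD}
    z^{n+1}\sum_{j=1}^{n+1}(N-j)D_j=-\log\|\Disc\|^2+O(1).
\end{equation}

\subsection{} Let $\IBbb\subset\PBbb\times\check{\PBbb}$ be the incidence divisor $\sum x_i\xi_i=0$, and put
\begin{displaymath}
    \psi=\frac{|\sum x_i\xi_i|^2}{\|x\|^2\|\xi\|^2}\leq 1.
\end{displaymath}
Let $\Gamma_f$ be the graph of $\gamma_f$. By Euler's identity, it meets $\IBbb$ along a copy of $X_f$. The following lemma will allow us to replace integrals over $X_f$ by integrals over $\PBbb$. Its first step is the isotropy argument which underlies Teissier's theory of polar varieties \cite{Teissier}.

\begin{lemma}\label{lemma:graph}
The integral $\int_{\Gamma_f}|\log\psi|\,(\omega+\check{\omega})^{n+1}$ is bounded on $V^{\circ}$.
\end{lemma}
\begin{proof}
Let $\mathcal{C}$ be the closure of the set of graphs $\Gamma_f$ in the Chow variety of $\PBbb\times\check{\PBbb}$. It is compact. We first show that no cycle in $\mathcal{C}$ has a component contained in $\IBbb$.

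Such a cycle is the limit of $\Gamma_{f_t}$ for a holomorphic arc $f_t$, with $f_t\in V^{\circ}$ for $t\neq 0$. Let $Y$ be the normalization of the closure of the union of the $\Gamma_{f_t}\times\{t\}$. Every component $W$ of the limit has dimension $n+1$, and is the finite image of a component of the central fiber of $Y$. At a general point of the latter, choose coordinates $(e,y_1,\ldots,y_{n+1})$ on $Y$ such that $t=e^a$. We may assume that $x_0=1$ near this point. Write $\partial_if_t=e^b\xi_i$, where the $\xi_i$ are holomorphic and have no common zero.

Suppose that $W\subset\IBbb$. Euler's identity then shows that the function $f_t(x)$ on $Y$ is divisible by $e^{b+1}$. Differentiating it with respect to $y_{\alpha}$, which leaves $t$ fixed, we find that $\sum_i\xi_i\,\partial x_i/\partial y_{\alpha}$ is divisible by $e$. Hence the contact form $\sum\xi_i\,dx_i$ of $\IBbb=\PBbb(T^{\ast}\PBbb)$ vanishes on the smooth part of $W$. Since $\dim\IBbb=2n+1$, this forces $\dim W\leq n$, which is a contradiction.

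Now use the Segre embedding, in which $\IBbb$ is cut out by a linear form $s$, and let $\Phi_Z$ be the Chow form of a cycle $Z\in\mathcal{C}$. For a general tuple $h$ of $n+1$ linear forms, and a further general linear form $s'$, we have
\begin{displaymath}
    \frac{\Phi_Z(s,h)}{\Phi_Z(s',h)}=\prod_{p\in Z\cap\{h=0\}}\frac{s(p)}{s'(p)},
\end{displaymath}
where points are counted with multiplicity. Averaging over $s'$ and $h$ as in the previous proof, we obtain
\begin{displaymath}
    \int_Z\log\psi\,(\omega+\check{\omega})^{n+1}=m(\Phi_Z(s,\cdot))-m(\Phi_Z)+\text{constant}.
\end{displaymath}
By the first step, the continuous function $\|\Phi_Z(s,\cdot)\|/\|\Phi_Z\|$ has no zero on $\mathcal{C}$. We conclude by \eqref{eq:Mahler} and the inequality $\log\psi\leq 0$.
\end{proof}

\section{Analytic torsion and the Gauss map}

In this section, we prove the formula in Theorem B. The signs of its coefficients are studied in the next section.

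\subsection{} We use the conventions of \cite[\S 3]{EF1}. Thus $\tau(X,\Ocal_X)=\prod_q(\det\Delta^{0,q}_{\overline{\partial}})^{(-1)^qq}$, and the Quillen metric on $\lambda(\Ocal_X)=\bigotimes_q\det H^q(X,\Ocal_X)^{(-1)^q}$ is $h_Q=h_{L^2}\cdot\tau$.

For any $f\neq 0$, the cohomology of $\Ocal_{X_f}$ consists of $H^0=\CBbb$ and $H^n\simeq H^{n+1}(\PBbb,\Ocal(-d))$. This gives a holomorphic trivialization $\sigma$ of the determinant of the cohomology over $V\setminus\{0\}$. Over $V^{\circ}$, it is built from the function $1$ and the basis Serre dual to the $\theta_{\alpha}$. The volume of $X_f$ is constant, so
\begin{equation}\label{eq:Quillen-L2}
    \log\Tcal(X_f)=(-1)^n\log\|\sigma(f)\|_Q^2+\log P(f)+\text{constant}.
\end{equation}

We use two results on Quillen metrics. The first is the curvature formula of Bismut--Gillet--Soul\'e \cite{BGS}. For the smooth family $\pi\colon\Xcal\to V^{\circ}$, it reads
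\begin{equation}\label{eq:BGS}
    -dd^c\log\|\sigma\|_Q^2=\pi_{\ast}\Td(T_{\Xcal/V^{\circ}})^{(n+1,n+1)}.
\end{equation}
The second is due to Yoshikawa \cite{Y98, Y07}. For a projective family over a disc, with smooth K\"ahler total space and a single ordinary double point in the central fiber,
\begin{equation}\label{eq:Yoshikawa}
    (-1)^n\log\|\sigma\|_Q^2=\frac{1}{N!}\log|t|^2+O(1).
\end{equation}

\subsection{} Define rational numbers $c_k$ by the polynomial identity
\begin{equation}\label{eq:ck}
    \sum_{k=1}^{N}c_ka^k=\int_0^a\binom{s}{n+1}\,ds.
\end{equation}
Notice that $c_N=1/N!$ and $\sum kc_kz^{k-1}=g$.

\begin{proposition}\label{prop:Quillen}
On $V^{\circ}$, we have
\begin{displaymath}
    (-1)^n\log\|\sigma\|_Q^2=\sum_{k=1}^Nc_kE_k+O(1).
\end{displaymath}
\end{proposition}
\begin{proof}
We first compute the curvature. On $\IBbb$, let $T$ be the kernel of the tautological surjection $T_{\PBbb}\to\Ocal(1,1)$, with the induced metric. The Hermitian bundle $T_{\Xcal/V^{\circ}}$ is the pullback of $T$ by the map $G\colon\Xcal\to\IBbb$ sending $(x,f)$ to $(x,\gamma_f(x))$. Let $Q(u,v)$ be the part of degree $n+1$ of the power series
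\begin{displaymath}
    \left(\frac{u}{e^u-1}\right)^{N}\frac{e^{u+v}-1}{u+v}.
\end{displaymath}
By the Euler sequence and the $dd^c$-lemma, there is a smooth real $(n,n)$-form $\beta$ on $\IBbb$ such that
\begin{equation}\label{eq:Todd}
    (-1)^{n+1}\Td(T)^{(n+1,n+1)}=Q(\omega,\check{\omega})+dd^c\beta.
\end{equation}
The substitution $w=e^u-1$ shows that the residue of $e^{su}(e^u-1)^{-N}du$ at the origin is $\binom{s-1}{n+1}$. Integrating in $s$ from $0$ to $1+a$, we find
\begin{displaymath}
    (1+a)\,Q(1,a)=\int_{-1}^a\binom{s}{n+1}\,ds.
\end{displaymath}
Hence, for some constant $c_0$,
\begin{equation}\label{eq:Q}
    (u+v)\,Q(u,v)=c_0u^N+\sum_{k=1}^Nc_kv^ku^{N-k}.
\end{equation}

We now regard $\varphi$ and $\eta=z\omega+dd^c\varphi$ as defined on $\PBbb\times V^{\circ}$, and we pull $\psi$ back to this space. By Euler's identity and the Poincar\'e--Lelong formula, the current of integration along $\Xcal$ is $\omega+\eta+dd^c\log\psi$. Moreover, since $\omega^N=0$,
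\begin{displaymath}
    dd^cE_k=\int_{\PBbb}(\eta-z\omega)\wedge\sum_{i<k}z^{k-1-i}\eta^i\wedge\omega^{n+1-i}=\int_{\PBbb}\eta^k\wedge\omega^{N-k},
\end{displaymath}
where the integrals are fiber integrals. Together with \eqref{eq:BGS}, \eqref{eq:Todd} and \eqref{eq:Q}, this shows that the continuous function
\begin{displaymath}
    U=(-1)^n\log\|\sigma\|_Q^2-\sum_kc_kE_k-\int_{X_f}G^{\ast}\beta-\int_{\Gamma_f}\log\psi\cdot Q(\omega,\check{\omega})
\end{displaymath}
is pluriharmonic on $V^{\circ}$.

The last two terms are bounded. Indeed, the first integral is at most a constant times $\int_{X_f}(\omega+\eta)^n=d^{n+1}$ in absolute value, and the second is controlled by Lemma \ref{lemma:graph}. It therefore suffices to show that $U$ is constant.

Replacing $f$ by $cf$ adds $kz^{k-1}\log|c|^2$ to $E_k$. By \eqref{eq:Quillen-L2}, it adds $g\log|c|^2$ to the first term of $U$. Thus $U$ descends to $\PBbb(V^{\circ})$. Fix a point of this space. A general line through it is a Lefschetz pencil, whose total space is smooth and K\"ahler for the product metric. Near a singular member of the pencil, Lemma \ref{lemma:resultants} shows that $E_k$ is bounded for $k<N$, and that $E_N=\log|t|^2+O(1)$. By \eqref{eq:Yoshikawa}, the restriction of $U$ to the pencil is a bounded harmonic function on a punctured sphere, and so it is constant. These lines cover a dense set, which concludes the proof.
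\end{proof}

\subsection{} For $1\leq j\leq n+1$, put
\begin{equation}\label{eq:kappa}
    a_j=\sum_{k>j}(k-j)\,c_kz^{k-1},\qquad \kappa_j=a_j-\frac{N-j}{N}\,g.
\end{equation}

\begin{corollary}\label{cor:formula}
On $V^{\circ}$, we have
\begin{align}
    \log\Tcal&=\log P+g\log\|f\|^2-\sum_ja_jD_j+O(1)\label{eq:formula-a}\\
    &=\log\Hcal-\sum_j\kappa_jD_j+O(1).\label{eq:formula-kappa}
\end{align}
\end{corollary}
\begin{proof}
By \eqref{eq:Ek}, we have $\sum c_kE_k=gI_0-\sum a_jD_j$. The first formula then follows from \eqref{eq:Quillen-L2}, Proposition \ref{prop:Quillen} and Lemma \ref{lemma:resultants}. The second follows from the first and \eqref{eq:sumD}.
\end{proof}

If the hypersurfaces are given the restriction of another K\"ahler metric on $\PBbb$, the argument changes only through the form $\beta$ and the constant in \eqref{eq:Quillen-L2}. All our results thus hold for any such metric.

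\section{Cones and the critical degree}

In this section, we determine the signs of the $\kappa_j$ and realize each of them by a degeneration to a cone. This completes the proofs of Theorems A and B.

\subsection{} From \eqref{eq:ck} we read off $c_{N-1}=-n/(2(n+1)!)$. Writing $\Pi=\prod_{i=1}^n(1-i/z)$, so that $g=z^{n+1}\Pi/(n+1)!$, we obtain
\begin{equation}\label{eq:kappa-n}
    \kappa_{n+1}=\frac{z^{n+1}}{N!}(1-\Pi),\qquad \kappa_n=\frac{2z^n}{N!}\left(z(1-\Pi)-\frac{n(n+2)}{4}\right)=\kappa(n,d).
\end{equation}

\begin{lemma}\label{lemma:threshold}
There is an integer $d_n\geq 2$ such that $\kappa(n,d)>0$ if and only if $d\geq d_n$. As $n\to\infty$, we have $d_n/n^2\to 1/(2x_0)$, where $x_0=1.5936\ldots$ is the positive solution of $1-e^{-x}=x/2$.
\end{lemma}
\begin{proof}
For integers $1\leq z\leq n$, we have $z(1-\Pi)=z$. For $z\geq n$, the identity
\begin{displaymath}
    z(1-\Pi)=\sum_{a=1}^na\prod_{a<b\leq n}\left(1-\frac{b}{z}\right)
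\end{displaymath}
shows that this quantity is non-decreasing in $z$. Its limit is $n(n+1)/2$, which exceeds $n(n+2)/4$. This proves the first claim. If $n\to\infty$ and $n^2/(2z)\to x>0$, then $\Pi\to e^{-x}$ and $n(n+2)/(4z)\to x/2$, and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:signs}
If $\kappa_n>0$, then $\kappa_j>0$ for all $1\leq j\leq n+1$.
\end{proposition}
\begin{proof}
Since $\Pi\geq 0$, the hypothesis implies $z>n(n+2)/4$. In particular, $z\geq n$.

We will write $\kappa_j$ as an alternating sum with decreasing terms. Let $e_i$ be the $i$-th elementary symmetric function of $1/z,\ldots,n/z$. By \eqref{eq:ck}, for $0\leq i\leq n$,
\begin{displaymath}
    c_{N-i}\,z^{N-i-1}=\frac{z^{n+1}}{(n+1)!}\cdot\frac{(-1)^ie_i}{N-i},\qquad\text{and}\qquad g=\frac{z^{n+1}}{(n+1)!}\sum_{i=0}^n(-1)^ie_i.
\end{displaymath}
For $1\leq s\leq n+1$, there is a telescopic identity
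\begin{displaymath}
    \frac{s}{N}-\frac{\max(s-i,0)}{N-i}=(N-s)\sum_{l=1}^{\min(i,s)}\frac{1}{(N-l)(N-l+1)}.
\end{displaymath}
Substituting in \eqref{eq:kappa}, we find
\begin{equation}\label{eq:alternating}
    \kappa_{N-s}=\frac{(N-s)z^{n+1}}{(n+1)!}\sum_{l=1}^s(-1)^{l-1}u_l,\qquad u_l=\frac{r_l}{(N-l)(N-l+1)},
\end{equation}
where $r_l=e_l-e_{l+1}+e_{l+2}-\cdots$. The hypothesis says that $u_1>u_2$. It is thus enough to prove that $u_2\geq u_3\geq\cdots\geq u_{n+1}\geq 0$.

The polynomial $(1+x)\sum_{l\geq 1}r_lx^{l-1}$ equals $\prod_b(1+bx/z)-\prod_b(1-b/z)$. Exchanging the factors of the two products one at a time gives
\begin{displaymath}
    r_l=\sum_{a=1}^n\frac{a}{z}\left(\prod_{a<b\leq n}\left(1-\frac{b}{z}\right)\right)e^{(a)}_{l-1},
\end{displaymath}
where the $e^{(a)}_i$ are the elementary symmetric functions of $1/z,\ldots,(a-1)/z$. As $z\geq n$, every term is non-negative. For $1\leq l<a$, Newton's inequalities give
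\begin{displaymath}
    e_l^{(a)}\leq\frac{a-l}{l}\cdot\frac{a}{2z}\,e_{l-1}^{(a)},
\end{displaymath}
and $e_l^{(a)}=0$ for $l\geq a$. Hence $r_{l+1}\leq\frac{(n-l)n}{2lz}\,r_l$ for $1\leq l\leq n$. For $2\leq l\leq n$, it follows that
\begin{displaymath}
    u_{l+1}\leq\frac{(n-l)(n-l+3)}{n-l+1}\cdot\frac{n}{2lz}\,u_l\leq\frac{(n-l+2)\,n}{2lz}\,u_l\leq\frac{n^2}{4z}\,u_l\leq u_l,
\end{displaymath}
as required.
\end{proof}

Theorem B is the combination of Corollary \ref{cor:formula}, formula \eqref{eq:kappa-n}, Lemma \ref{lemma:threshold} and Proposition \ref{prop:signs}.

\subsection{} We next compute the torsion along degenerations of the Fermat hypersurface.

\begin{proposition}\label{prop:Fermat}
For $1\leq j\leq n+1$, let $X_t$ be defined by
\begin{displaymath}
    f_t=x_0^d+\cdots+x_{j-1}^d+t\,(x_j^d+\cdots+x_{n+1}^d).
\end{displaymath}
Then $\log\Tcal(X_t)=\kappa_j\log|t|^2+O(1)$ as $t\to 0$.
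\end{proposition}
\begin{proof}
We claim that $R_k(f_t)$ vanishes to order exactly $\max(k-j,0)\,z^{k-1}$ at $t=0$. This order is attained when the $v_i$ are the first $k$ basis vectors and the $\ell_i$ are the last $N-k$ coordinates. Conversely, suppose that $k>j$ and that the $v_i$ are independent. A change of basis of their span multiplies the resultant by a constant. We may thus assume that $k-j$ of them have their first $j$ coordinates equal to zero. The corresponding forms $\partial_{v_i}f_t$ are divisible by $t$, and the resultant has degree $z^{k-1}$ in each of them. This proves the claim.

By Lemma \ref{lemma:resultants}, we get $z^{1-k}E_k=\max(k-j,0)\log|t|^2+O(1)$. Taking second differences in $k$ in \eqref{eq:Ek}, we see that $D_j=-\log|t|^2+O(1)$, and that the other $D_i$ are bounded. The $X_t$ with $t\neq 0$ are projectively equivalent, so $\Hcal(X_t)$ is constant. We conclude by \eqref{eq:formula-kappa}.
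\end{proof}

\noindent\emph{Proof of Theorem A}. The asymptotic formula is the case $j=n$ of the proposition. If $d<d_n$, then $\kappa(n,d)\leq 0$, and $\Tcal(X_t)$ stays bounded away from zero as $t\to 0$. On the other hand, a continuous extension of $\Tcal$ would vanish at every hypersurface with a single node, by \eqref{eq:EF} with $\mu=1$ and $\widetilde{p}_g=0$. These are dense in the discriminant, so the extension would also vanish at $X_0$. This is a contradiction. \qed

\section{Semi-log canonical and isolated singularities}

In this section, we prove Theorem C. We first reduce it to one-parameter families, and then estimate the energies and the periods separately. We abbreviate semi-log canonical to slc; smooth points are slc.

\subsection{} By an \emph{arc} we mean a holomorphic map $t\mapsto f_t$ from a disc $\Delta$ to $V\setminus\{0\}$, such that $X_t=X_{f_t}$ is smooth for $t\neq 0$. By Lemma \ref{lemma:resultants} and Schmid's norm estimates \cite{Schmid}, there are rational numbers $\delta_j\geq 0$ and $\lambda$ such that
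\begin{displaymath}
    D_j(X_t)=-\delta_j\log|t|^2+O(1),\qquad \log P(f_t)=-\lambda\log|t|^2+O(\log\log|t|^{-1}).
\end{displaymath}
By \eqref{eq:formula-a}, we then have
\begin{equation}\label{eq:exponent}
    \log\Tcal(X_t)=\vartheta\log|t|^2+O(\log\log|t|^{-1}),\qquad \vartheta=\sum_ja_j\delta_j-\lambda.
\end{equation}
We call $\vartheta$ the exponent of the arc. The base change $t\mapsto t^a$ multiplies it by $a$.

\begin{lemma}\label{lemma:arcs}
Let $W\subset\PBbb(V)$ be open. Suppose that $\vartheta>0$ for every arc whose central fiber is a singular member of $W$. Then $\Tcal$, extended by zero along the discriminant, is continuous on $W$.
\end{lemma}
\begin{proof}
Choose a projective modification $S\to\PBbb(V)$, with $S$ smooth, which is an isomorphism over $\PBbb(V^{\circ})$. We require the inverse image of the discriminant to have simple normal crossings, and the ideal of coefficients of each $R_k$ to become invertible. Work near a point of $S$ above $W$, where the boundary is $s_1\cdots s_r=0$, with a local holomorphic choice of the equation $f$.

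By Lemma \ref{lemma:resultants}, each $D_j$ is a linear combination of the $\log|s_i|^2$, up to a bounded function. After extracting roots of the $s_i$, the local monodromies are unipotent. The determinant of the $\theta_{\alpha}$ is then a meromorphic section of the determinant of the canonical extension of the Hodge bundle \cite[Theorem 2.6]{Kollar}, with no zeros or poles off the boundary. The Hodge norm of a frame of this line bundle, and its inverse, are bounded by a power of $\log|s_1\cdots s_r|^{-1}$ \cite{Schmid, CKS}. Therefore
\begin{displaymath}
    \log\Tcal=\sum_{i=1}^r\vartheta_i\log|s_i|^2+O(\log\log|s_1\cdots s_r|^{-1})
\end{displaymath}
for some constants $\vartheta_i$. Each $\vartheta_i$ is the exponent of an arc transverse to $s_i=0$ at a nearby general point, and so it is positive. Hence $\Tcal$ tends to zero along the boundary of $S$ above $W$. The lemma follows, since $S\to\PBbb(V)$ is proper.
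\end{proof}

\subsection{} Fix an arc, and let $\Xcal\subset\PBbb\times\Delta$ be its total space. Let $\Sigma$ be the finite set of isolated singular points of $X_0$. At $x\in\Sigma$, the hypersurface $\Xcal$ is smooth or has an isolated singularity. We denote its Milnor number and geometric genus by $\mu(\Xcal,x)$ and $p_g(\Xcal,x)$, both being zero in the smooth case.

\begin{proposition}\label{prop:energies}
There are numbers $\delta_j'\geq 0$ such that
\begin{displaymath}
    \sum_ja_j\delta_j=\sum_ja_j\delta_j'+\frac{1}{N!}\sum_{x\in\Sigma}\big(\mu(\Xcal,x)+\mu(X_0,x)\big).
\end{displaymath}
The $\delta'_j$ all vanish if and only if $X_0$ has at most isolated singularities.
\end{proposition}
\begin{proof}
Let $J$ be the ideal sheaf on $\PBbb\times\Delta$ generated by the $\partial_if_t$. Let $Y$ be its normalized blowup, and write $J\Ocal_Y=\Ocal_Y(-F)$. The divisor $F$ lies over the singular locus of $X_0$. If $H$ is the pullback of the hyperplane class, then $A=zH-F$ is generated by the sections $\partial_vf_t$.

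For general data, the sets $Z$ in \eqref{eq:Poisson} sweep out a curve in $Y$ which is the intersection of $k$ general members of $|A|$ and $n+1-k$ general members of $|H|$. Near the points of this curve above $t=0$, the divisor of $\partial_vf_t/\ell^z$ is $F$. Hence \eqref{eq:Poisson} vanishes to order $F\cdot A^k\cdot H^{n+1-k}$, and Lemma \ref{lemma:resultants} gives
\begin{displaymath}
    I_k=z^{-k}(F\cdot A^k\cdot H^{n+1-k})\log|t|^2+O(1).
\end{displaymath}
Since $D_j=I_{j-1}-I_j$, we deduce
\begin{equation}\label{eq:delta}
    \delta_j=-z^{-j}\,(F^2\cdot A^{j-1}\cdot H^{n+1-j}).
\end{equation}

Write $F=F'+\sum_{x\in\Sigma}F_x$, where $F_x$ is the part above $x$. These divisors are disjoint. Define $\delta'_j$ by \eqref{eq:delta} with $F'$ in place of $F$. Cutting $Y$ by $j-1$ general members of $|A|$ and $n+1-j$ of $|H|$ gives a surface fibered over $\Delta$. On it, $F'$ is supported in a fiber, so $\delta'_j\geq 0$ by Zariski's lemma.

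As $H$ is trivial on $F_x$, this divisor contributes only to $\delta_{n+1}$. Its contribution is $z^{-(n+1)}F_x\cdot(-F_x)^{n+1}$, which is $z^{-(n+1)}$ times the Hilbert--Samuel multiplicity of $J_x$. In affine coordinates $y_1,\ldots,y_{n+1}$ at $x$, Euler's identity gives $J_x=(f_t,\partial f_t/\partial y_1,\ldots,\partial f_t/\partial y_{n+1})$. This is a parameter ideal in a regular local ring. Its multiplicity is therefore its colength, which equals $\mu(\Xcal,x)+\mu(X_0,x)$ by Teissier's formula \cite[Chapter II, Proposition 1.2]{Teissier}. Since $a_{n+1}=z^{n+1}/N!$, the stated identity follows.

If the singularities are isolated, then $F'=0$. Otherwise $R_{n+1}(f_0)=0$, and \eqref{eq:Ek} with $k=n+1$ shows that $\delta_j'=\delta_j>0$ for some $j\leq n$.
\end{proof}

\begin{proposition}\label{prop:periods}
Suppose that $X_0$ is slc away from $\Sigma$, and that the monodromy on $H^n(X_t)$ is unipotent. Then $p_g(\Xcal,x)=0$ at the slc points of $\Sigma$, and
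\begin{displaymath}
    0\leq\lambda\leq\sum_{x\in\Sigma}p_g(\Xcal,x).
\end{displaymath}
\end{proposition}
\begin{proof}
The fiber $X_0$ is reduced, so $\Xcal$ is normal and Gorenstein. Near an slc point of $X_0$, the pair $(\Xcal,X_0)$ is log canonical, by inversion of adjunction \cite{Kawakita}. Since $X_0$ is Cartier and its complement is smooth, $\Xcal$ has canonical singularities there. Hence, for a resolution $\rho\colon\widetilde{\Xcal}\to\Xcal$, the quotient $\omega_{\Xcal}/\rho_{\ast}\omega_{\widetilde{\Xcal}}$ is supported at the points of $\Sigma$ which are not slc. Its length at $x\in\Sigma$ is $p_g(\Xcal,x)$.

Let $\pi\colon\Xcal\to\Delta$ be the projection. The sheaf $\pi_{\ast}\omega_{\Xcal/\Delta}$ is free on the $\theta_{\alpha}$. Its subsheaf $\pi_{\ast}\rho_{\ast}\omega_{\widetilde{\Xcal}/\Delta}$ has colength at most $\sum p_g(\Xcal,x)$, and is the canonical extension of the Hodge bundle \cite[Theorem 2.6]{Kollar}. The logarithm of the Gram determinant of a frame of the canonical extension is $O(\log\log|t|^{-1})$. Thus $\lambda$ equals this colength.
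\end{proof}

\subsection{} The last ingredient is Durfee's inequality, which goes back to a conjecture in \cite{Durfee}.

\begin{theorem}[Liu--Yau--Zhang, {\cite[Theorem 1 and \S 1.2]{LYZ}}]\label{thm:Durfee}
An isolated hypersurface singularity in $\CBbb^N$, with $N\geq 4$, satisfies $N!\,p_g<\mu$.
\end{theorem}

\noindent\emph{Proof of Theorem C}. Suppose first that $d\geq d_n$. All the $\kappa_j$ are positive, so \eqref{eq:sumD} and \eqref{eq:formula-kappa} provide constants $C,\varepsilon>0$ such that
\begin{equation}\label{eq:bound}
    \Tcal(X)\leq C\,\Hcal(X)\,\|\Disc\|(X)^{\varepsilon}
\end{equation}
for every smooth $X$. The function $\Hcal$ is constant on orbits, which proves the first assertion of (1).

For the second assertion, we may compute $\Hcal(X_t)$ on the model with slc limit. After a base change which makes the monodromy unipotent, Proposition \ref{prop:periods} gives $\lambda=0$ for this model. Hence $\Hcal(X_t)$ is bounded by a power of $\log|t|^{-1}$, and we conclude by \eqref{eq:bound}.

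We now prove (2) and (3) together. Being slc and having isolated singularities are open conditions in families, so each hypothesis defines an open subset of $\PBbb(V)$. By Lemma \ref{lemma:arcs}, it is enough to show that $\vartheta>0$ for every arc with a singular central fiber in this subset. We may assume that the monodromy is unipotent. Combining \eqref{eq:exponent} with Propositions \ref{prop:energies} and \ref{prop:periods}, we obtain
\begin{displaymath}
    \vartheta\geq\sum_ja_j\delta'_j+\sum_{x\in\Sigma}\frac{\mu(X_0,x)}{N!}+\sum_{x\in\Sigma}\left(\frac{\mu(\Xcal,x)}{N!}-p_g(\Xcal,x)\right).
\end{displaymath}
The terms of the last sum are non-negative. This is clear at the slc points, and at the others it follows from Theorem \ref{thm:Durfee}, since $\Xcal$ is a hypersurface in a manifold of dimension $N\geq 4$.

In case (3), the first sum is zero and the second is positive. In case (2), we have $a_j\geq\kappa_j>0$ for all $j$. The first two sums are then non-negative, and at least one of them is positive because $X_0$ is singular. \qed

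\section{Relation to other conjectures}\label{sec:relation}

In this section, we isolate an inequality which would settle the remaining cases, and compare it with the spectral genus conjecture.

\subsection{} Along an arc, the order of vanishing of $\Hcal$, measured against $|t|^2$, is
\begin{displaymath}
    \iota=\frac{g}{Nz^{n+1}}\ord_t\Disc(f_t)-\lambda.
\end{displaymath}
This number does not depend on the choice of coordinates over the punctured disc. We have seen that it vanishes when there is a smooth model, and that it is non-negative when there is an slc model.

\begin{question}
Is $\iota\geq 0$ for every arc?
\end{question}

In other words, one asks whether the discriminant, viewed as a section of a power of the determinant of the Hodge bundle, is free of poles along the boundary of the moduli space. This is in the spirit of the non-negativity of the Horikawa index, which Enokizono proved for plane curve fibrations and applied to Durfee's conjecture \cite{Enokizono}.

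\begin{proposition}
Fix $n$ and $d$, and assume that $\iota\geq 0$ for every arc. Then:
\begin{enumerate}
    \item The function $\Tcal$ extends continuously to $\PBbb(V)$ if and only if $d\geq d_n$.
    \item For an arc with smooth total space, the total spectral genus and Milnor number of the central fiber satisfy
    \begin{displaymath}
        \widetilde{p}_g\leq\frac{\mu}{(n+2)!}\prod_{i=1}^n\left(1-\frac{i}{d-1}\right).
    \end{displaymath}
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:formula-kappa}, we have $\vartheta=\iota+\sum\kappa_j\delta_j$. If $X_0$ is singular, then some $\delta_j$ is positive, by \eqref{eq:sumD}. The first claim thus follows from Theorem A, Theorem B and Lemma \ref{lemma:arcs}.

For the second, the singularities of $X_0$ are isolated and $\ord_t\Disc(f_t)=\mu$, while $\lambda=\widetilde{p}_g$ by \cite[Proposition 3.1]{EF1}. The stated inequality is then $\iota\geq 0$.
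\end{proof}

The inequality in (2) is an equality for the cone over a smooth hypersurface of degree $d$, by \cite[Lemma 4.1]{EF1}. A positive answer would therefore also give the best possible bound for $\widetilde{p}_g/\mu$ among singularities of hypersurfaces of a given degree.

\end{document}
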